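# A Mellin inversion formula in any dimension and anomalous dimensions at all twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out the cross-ratio integrals of the Lorentzian inversion formula for a Mellin amplitude in any real dimension $d\ge2$, extending the known formulas for $d=2$ and $d=4$. The kernel is a fractional sum, of order $(d-2)/2$, of the two-dimensional kernel, and hence a single series of products of two ${}_3F_2$ functions. Its residues are finite sums. They give explicit OPE coefficients and anomalous dimensions of double-trace primaries of every twist, for exchanged operators of any spin. For scalar exchange we write the full crossing kernel as a single series, and $\gamma_{n,J}$ as a sum of $n+1$ leading-twist anomalous dimensions. We also show that the kernel tends to the Froissart–Gribov kernel in the flat space limit.

## 1 Introduction

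The Lorentzian inversion formula [1,2] computes OPE data from the double discontinuity of a four-point function. For holographic correlators this discontinuity is conveniently described by the poles of the Mellin amplitude [3–5], so one would like to pass directly from those poles to the OPE data. Cardona did this in the collinear limit [6]. Shyani [7] performed the complete cross-ratio integrals in $d=2$ and $d=4$, where the blocks are known in closed form, and extracted leading-twist data. That paper left open subleading twists, spinning exchanges and the flat space limit.

Much is known by other methods. The crossing kernel was computed for $d=1,2,4$ in [8]. In general $d$, leading-twist data are available for any exchanged spin [9–11], and Chen and Kyono expressed the crossing kernel as a double infinite sum of Kampé de Fériet functions [12].

Subleading twists in general $d$ are harder, because descendants of all lower twists must be removed. Sleight and Taronna did this for scalar exchange and obtained $\gamma_{n,J}$ as a combination of $2n+1$ Wilson functions [10]. Li's closed-form lightcone expansions allow inversion order by order [11]. Zhou's Casimir recursion [13] generates each twist from the lower ones. Loganayagam and Wadhwa recently applied it to general-spin exchange and listed the families $n\le3$ [14].

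In this note we show that inversion in $d$ dimensions reduces exactly to inversion in two dimensions. The main result is the kernel (2.7), which holds for arbitrary external scalars and involves no lightcone expansion. It has three consequences, which to our knowledge are new.

- The subtraction of descendants is solved by the single finite sum (2.13). This gives non-recursive formulas, (3.1) and (3.3), for every $n$, every $d$ and every exchanged spin.
- For scalar exchange, the crossing kernel is the single series (3.7). The anomalous dimension (3.11) has $n+1$ terms with closed-form coefficients.
- The flat space limit of the kernel is the Froissart–Gribov kernel, equation (4.1).

The method takes a fractional power of the operator of Dolan and Osborn that shifts $d$ by two [15]. This operator goes back to Koornwinder's two-variable orthogonal polynomials, and fractional powers of operators of this type were studied by Sprinkhuizen-Kuyper [16]. In Mellin space it is a difference operator with constant coefficients, so its powers are elementary. Different relations between blocks in different dimensions appear in [17] and, using half-derivatives, in [18].

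Section 2 derives the kernel and its residues. Section 3 applies them to Witten diagrams, and section 4 treats the flat space limit. The appendices contain one-variable identities and the uniqueness argument that completes the proof of (2.7).

## 2 Inversion in Mellin space for general $d$

We consider four scalars of dimensions $\Delta_i$, with cross ratios $u=z\bar z$ and $v=(1-z)(1-\bar z)$. The stripped correlator $\mathcal G$ is defined as in [1,7]. We write

$$
a=\tfrac{\Delta_2-\Delta_1}{2},\quad b=\tfrac{\Delta_3-\Delta_4}{2},\quad \sigma=a+b,\quad p_{12}=\tfrac{\Delta_1+\Delta_2}{2},\quad p_{34}=\tfrac{\Delta_3+\Delta_4}{2},
$$

$$
\theta=\tfrac{d-2}{2},\qquad h=\tfrac{\Delta-J}{2},\qquad \bar h=\tfrac{\Delta+J}{2},\qquad \tilde h=\tfrac d2-h,
$$

and $k_H(z)=z^H\,{}_2F_1(H+a,H+b;2H;z)$.

The OPE function is $c=c^t+(-1)^Jc^u$. Near an operator of dimension $\Delta_*$ it behaves as $C/(\Delta_*-\Delta)$, where $C$ is the product of OPE coefficients. The inversion formula reads [1]

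$$
c^t(\Delta,J)=\frac{\kappa}{4}\int_0^1\!\!\int_0^1 dz\,d\bar z\;\mu\,g\;\mathrm{dDisc}_t\,\mathcal G, \tag{2.1}
$$

$$
\mu=\left|\frac{z-\bar z}{z\bar z}\right|^{2\theta}\frac{v^{\sigma}}{u^2},\qquad
\kappa=\frac{\Gamma(\bar h+a)\Gamma(\bar h-a)\Gamma(\bar h+b)\Gamma(\bar h-b)}{2\pi^2\,\Gamma(2\bar h-1)\Gamma(2\bar h)}.
$$

Here $g=g_{J+d-1,\Delta+1-d}$, normalised to contain $z^{d-1-h}\bar z^{\bar h}$ with unit coefficient for $z\ll\bar z\ll1$. We discuss only $c^t$, since $c^u$ follows by exchanging operators 1 and 2.

### 2.1 Mellin poles and the double discontinuity

We use the Mellin representation

$$
\mathcal G=\int\frac{dp\,dq}{(2\pi i)^2}\,u^pv^q\,\Gamma(p_{12}-p)\Gamma(p_{34}-p)\Gamma(-q)\Gamma(-q-\sigma)\Gamma(p+q+a)\Gamma(p+q+b)\,M(p,q).
$$

In the variables of [7], $p=s/2$, $q=(t-\Delta_2-\Delta_3)/2$ and $M=4A$. By linearity it suffices to consider one family of $t$-channel poles,

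$$
M(p,q)\approx\frac{R_m(p)}{q_m-q},\qquad q_m=q_0+m,\quad m=0,1,2,\dots
$$

Closing the $q$ contour to the right gives the $t$-channel expansion. The double discontinuity multiplies $v^q$ by $2\sin(\pi q)\sin(\pi(q+\sigma))$, which removes the double-trace terms. The reflection formula then gives

$$
\mathrm{dDisc}_t\,\mathcal G=2\pi^2\sum_m\int\frac{dp}{2\pi i}\,\Gamma(p_{12}-p)\Gamma(p_{34}-p)\,R_m(p)\,\frac{u^pv^{q_m}}{N(p,q_m)}, \tag{2.2}
$$

where

$$
N(p,q)=\frac{\Gamma(q+1)\Gamma(q+\sigma+1)}{\Gamma(p+q+a)\Gamma(p+q+b)}. \tag{2.3}
$$

We therefore need the kernel

$$
Q(p,q)=\frac1{N(p,q)}\int_0^1\!\!\int_0^1dz\,d\bar z\;\mu\,g\;u^pv^q. \tag{2.4}
$$

The integral converges for large $\operatorname{Re}p$ and $\operatorname{Re}q$. Elsewhere it is defined by analytic continuation, as in [1,7].

### 2.2 The kernel in $d$ dimensions

In two dimensions (2.4) factorises into integrals of the form

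$$
\begin{aligned}
I_H(p,q)&=\int_0^1dz\,z^{p-2}(1-z)^{q+\sigma}k_H(z)\\
&=\frac{\Gamma(p+H-1)\Gamma(q+\sigma+1)}{\Gamma(p+q+\sigma+H)}\,{}_3F_2\!\left(\begin{matrix}H+a,\ H+b,\ p+H-1\\ 2H,\ p+q+\sigma+H\end{matrix};1\right).
\end{aligned} \tag{2.5}
$$

The two-dimensional kernel of [7], at dimension $\Delta-\theta$ and spin $J+\theta$, is

$$
Q^{2d}(p,q)=\frac{2\,I_{\tilde h}(p,q)\,I_{\bar h}(p,q)}{N(p,q)}. \tag{2.6}
$$

Our main result is that for every real $d\ge2$ and $\operatorname{Re}J>-1$,

$$
\boxed{\;Q(p,q)=\mathcal N\sum_{r=0}^\infty\frac{(\theta)_r}{r!}\,Q^{2d}(p-\theta,\,q+\theta+r),\qquad
\mathcal N=\frac{\Gamma(\Delta-1)\,\Gamma(J+\frac d2)}{\Gamma(\Delta-\frac d2)\,\Gamma(J+1)}.\;} \tag{2.7}
$$

At large $q$ we have $I_H\sim\Gamma(p+H-1)\,q^{1-p-H}$ and $N\sim q^{2-2p}$, locally uniformly in the other parameters. The terms of (2.7) are thus $O(r^{-\operatorname{Re}J-2})$, and the sum is meromorphic for $\operatorname{Re}J>-1$. It is enough to prove (2.7) for $\theta>0$, generic $(\Delta,J)$, and large real parts of $J$, $p$ and $q$.

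We show here that both sides obey the same difference equation. Appendix B shows that this equation and the leading behaviour at large $q$ force them to be equal.

**The Casimir equation.** The block $g$ is an eigenfunction of [15]

$$
\mathcal D=D_z+D_{\bar z}+2\theta\frac{z\bar z}{z-\bar z}\big[(1-z)\partial_z-(1-\bar z)\partial_{\bar z}\big],\qquad
D_z=z^2(1-z)\partial_z^2-(\sigma+1)z^2\partial_z-abz,
$$

with eigenvalue $\Lambda=h(h-1-2\theta)+\bar h(\bar h-1)$. Direct differentiation gives

$$
\frac{\mathcal D(u^pv^q)}{u^pv^q}=2p(p-1-\theta)-(p+q+a)(p+q+b)(1+u-v)+q(q+\sigma)\frac{1-u-v}{v}.
$$

The operator $\mathcal D$ is symmetric with respect to $\mu$. There are no boundary terms on the diagonal, where $\mu$ vanishes, or on the edges of the square when $\operatorname{Re}p$ and $\operatorname{Re}q$ are large. Let $T$ and $T_p$ raise $q$ and $p$ by one. Moving $\mathcal D$ onto $u^pv^q$ in (2.4) and using (2.3), we obtain $L_\theta Q=\Lambda Q$, where

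$$
\begin{aligned}
L_\theta={}&2(p-1)^2-2\theta p+(q+1)(q+\sigma+1)(T-1)\\
&+(p+q+a-1)(p+q+b-1)(T^{-1}-1)-T_p(1+T^{-1}).
\end{aligned} \tag{2.8}
$$

In two dimensions the eigenvalue is $\tilde h(\tilde h-1)+\bar h(\bar h-1)=\Lambda+\theta(\theta+1)$, so

$$
L_0Q^{2d}=\big[\Lambda+\theta(\theta+1)\big]Q^{2d}.
$$

**Shifting the dimension.** The Dolan–Osborn operator $\frac{z\bar z}{z-\bar z}(D_z-D_{\bar z})$ acts on $u^pv^q/N(p,q)$ as $T_p(T^{-1}-1)$. The right side of (2.7) is $\mathcal N SQ^{2d}$, where

$$
S=T_p^{-\theta}\,T^\theta(1-T)^{-\theta}
$$

is the power $-\theta$ of this operator. We claim that

$$
S^{-1}L_\theta S=L_0-\theta(\theta+1). \tag{2.9}
$$

Write functions of $q$ as Laplace transforms $\int_0^\infty d\omega\,e^{-q\omega}\varphi(\omega)$. Appendix B shows that $Q^{2d}$ and $SQ^{2d}$ have this form, with densities vanishing to high order at $\omega=0$ when $\operatorname{Re}J$ is large. On the densities, $q$ acts as $\partial_\omega$ and $T$ as $e^{-\omega}$.

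Put $\chi=1/(e^\omega-1)$ and $\eta=1+\chi$. Then

$$
S=T_p^{-\theta}\chi^\theta,\quad T-1=-\eta^{-1},\quad T^{-1}-1=\chi^{-1},\quad \chi q\chi^{-1}=q+\eta,\quad \eta q\eta^{-1}=q+\chi.
$$

Conjugation by $S$ sends $p\to p+\theta$, $q\to q-\theta\eta$ and $p+q\to p+q-\theta\chi$. It leaves the last term of (2.8) unchanged. The remaining contributions to $S^{-1}L_\theta S-L_0$ are

$$
\begin{aligned}
&2\theta p-4\theta &&\text{from }2(p-1)^2-2\theta p,\\
&\theta(2q+\sigma+2+\chi)-\theta^2\eta &&\text{from the term with }T-1,\\
&-\theta(2p+2q+\sigma-2+\eta)+\theta^2\chi &&\text{from the term with }T^{-1}-1.
\end{aligned}
$$

Since $\eta-\chi=1$, they add up to $-\theta(\theta+1)$. This proves (2.9), so both sides of (2.7) solve $L_\theta Q=\Lambda Q$.

**Four dimensions.** As a check, take $\theta=1$. Then $\mathcal N=\bar h(\bar h-1)-\tilde h(\tilde h-1)$. The equation $D_zk_H=H(H-1)k_H$ gives

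$$
\big[H(H-1)-p(p-1)\big]I_H=(p+q+a)(p+q+b)(T-1)I_H+q(q+\sigma)(T^{-1}-1)I_H.
$$

This recursion makes (2.7) telescope to

$$
N(p,q)\,Q(p,q)=2\big[I_{\tilde h}(p-1,q+1)I_{\bar h}(p-1,q)-I_{\tilde h}(p-1,q)I_{\bar h}(p-1,q+1)\big].
$$

This is the two-term kernel obtained by integrating the explicit four-dimensional block, as in [7].

### 2.3 The Mellin inversion formula and its convergence

Suppose that the residues are holomorphic in $p$ and that, on each vertical strip,

$$
|R_m(p)|\le \text{const}\,(1+m)^{J_*}(1+|p|)^\beta \tag{2.10}
$$

for some $J_*$ and $\beta$. Inserting (2.2) in (2.1) gives the Mellin inversion formula

$$
c^t(\Delta,J)=\frac{\pi^2\kappa}{2}\sum_m\int\frac{dp}{2\pi i}\,\Gamma(p_{12}-p)\Gamma(p_{34}-p)\,R_m(p)\,Q(p,q_m). \tag{2.11}
$$

The contour keeps the poles of the two gamma functions on its right and those of $Q$ on its left.

The interchange of sum and integrals is justified for $\operatorname{Re}J>\max(J_*,-1)$. At large $q$ the integral (2.4) is dominated by $z,\bar z\sim1/q$, and with absolute values inserted it is $O(q^{1-2\operatorname{Re}p-\operatorname{Re}J})$. Since $|\Gamma(x+iy)|\le\Gamma(x)$ for $x>0$, dividing by $|N|$ gives $O(q^{-\operatorname{Re}J-1})$ uniformly in $\operatorname{Im}p$. The gamma functions in (2.11) supply exponential decay in $\operatorname{Im}p$. The finitely many $q_m$ that require analytic continuation contribute at most powers of $\operatorname{Im}p$, as one sees from (2.5) and (2.7).

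As usual, identifying $c$ with the CFT data also requires $J$ to exceed the Regge intercept. Contact diagrams have no Mellin poles and affect only the spins excluded by this condition.

Equations (2.7) and (2.11) amount to a simple rule. To invert in $d$ dimensions:

1. Multiply the generating function $\sum_mR_mx^m$ by $(1-x)^{-\theta}$, and replace its argument $p$ by $p+\theta$.
2. Invert in two dimensions at $(\Delta-\theta,J+\theta)$, with external dimensions $\Delta_i-\theta$ and first pole at $q_0+\theta$.
3. Multiply by $\mathcal N$.

### 2.4 Residues of the kernel

The double-trace poles of $c^t$ arise from the poles of $Q$ at $p=h-l$, for $l=0,1,2,\dots$ Define polynomials $E_l$ of degree $l$ by

$$
\sum_{l\ge0}E_l(q)\,z^l=(1-z)^{q+\sigma}\,{}_2F_1(\tilde h+a,\tilde h+b;2\tilde h;z).
$$

The endpoint $z=0$ of (2.5) gives $I_{\tilde h}(p-\theta,q)\approx E_l(q)/(p-h+l)$. Writing $\hat I=I_{\bar h}/N$, we find

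$$
Q\approx\frac{2Y_l(q)}{p-h+l},\qquad
Y_l(q)=\mathcal N\sum_r\frac{(\theta)_r}{r!}E_l(q+\theta+r)\,\hat I(h-l-\theta,\,q+\theta+r). \tag{2.12}
$$

This series can be summed. Expanding $(1-z)^{\theta+r}=\big(1+\frac z{1-z}\big)^{-\theta-r}$ in the generating function gives

$$
E_l(q+\theta+r)=\sum_{i=0}^l(-1)^i\frac{(\theta+r)_i}{i!}E_{l-i}(q-i).
$$

Now use $(\theta)_r(\theta+r)_i=(\theta)_i(\theta+i)_r$ and apply (A.2) with $\lambda=\theta+i$. The sum over $r$ becomes

$$
\frac{\Gamma(\Delta-\frac d2-l)\,\Gamma(J+1+l-i)}{\Gamma(\Delta-1-l+i)\,\Gamma(J+\frac d2+l)}\;\hat I(h-l+i,\,q-i).
$$

Combining these gamma functions with $\mathcal N$, we obtain

$$
\boxed{\;Y_l(q)=\sum_{i+j=l}\frac{(\theta)_i}{i!}\,\frac{(2-\Delta)_j\,(J+1)_j}{(\frac d2+1-\Delta)_l\,(J+\frac d2)_l}\,E_j(q-i)\,\hat I(h-j,\,q-i).\;} \tag{2.13}
$$

For $l=0$ this is the collinear result $Y_0=\hat I(h,q)$, which does not depend on $d$. Each term of (2.13) is $O(q^{-\operatorname{Re}J-1})$ at large $q$.

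## 3 Witten diagrams and anomalous dimensions at all twists

We take the external dimensions to be generic, so that the double-trace poles are distinct from the kinematic poles of $\kappa$ and $g$. Special values are reached as limits.

### 3.1 Exchange of any spin

For an exchange of dimension $\Delta'$ and spin $\ell$, the first pole is at $q_0=(\Delta'-\ell-\Delta_2-\Delta_3)/2$. The residue $R_m(p)$ is

$$
\frac{(q_0+1)_m\,(q_0+\sigma+1)_m}{m!\,(\Delta'-\theta)_m}
$$

times a Mack polynomial of degree at most $\ell$ in $m$ and $p$ [3,5]. Thus (2.10) holds with $J_*=\frac d2-p_{12}-p_{34}$. This subsection uses only (2.10), so it also applies to $t$-channel bubble diagrams, whose residues do not depend on $p$.

Shift the contour in (2.11) to the right, past $p=p_{12}+n$. The remaining integral is regular at $h=p_{12}+n$. The residue collected at $p=p_{12}+k$ is singular there for $k\le n$, through (2.12) with $l=n-k$. For $p_{34}-p_{12}\notin\mathbb Z$, the $t$-channel contribution to the OPE coefficient of $[\phi_1\phi_2]_{n,J}$ is therefore

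$$
C_{n,J}=2\pi^2\kappa\sum_{k=0}^n\frac{(-1)^k}{k!}\,\Gamma(p_{34}-p_{12}-k)\sum_mR_m(p_{12}+k)\,Y_{n-k}(q_m), \tag{3.1}
$$

evaluated at $\Delta=\Delta_1+\Delta_2+2n+J$.

Now take identical scalars of dimension $\Delta_\phi$, and put $\delta=\Delta_\phi-\theta>0$ and $\Delta=2\Delta_\phi+2n+J$. The $t$-channel part of the mean field coefficient [19] can be written as

$$
C^{(0)}_{n,J}=\frac{\mathcal N}{\Gamma(\Delta_\phi)^2}\,\frac{(\delta)_n^2}{n!\,(2\delta+n-1)_n}\,\frac{\Gamma(\bar h)^2\,\Gamma(\bar h+\delta-1)}{\Gamma(2\bar h-1)\,\Gamma(\bar h-\delta+1)}. \tag{3.2}
$$

The double poles of $\Gamma(\Delta_\phi-p)^2$ differentiate (2.12) and produce a double pole in $c^t$. At first order this must equal $-C^{(0)}_{n,J}\gamma_{n,J}/[4(h-\Delta_\phi-n)^2]$. Hence

$$
\boxed{\;C^{(0)}_{n,J}\,\gamma_{n,J}=-4\pi^2\kappa\sum_{k=0}^n\frac1{k!^2}\sum_mR_m(\Delta_\phi+k)\,Y_{n-k}(q_m).\;} \tag{3.3}
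$$

For even $J$ the $u$-channel doubles both sides, so $\gamma_{n,J}$ includes both crossed channels. If the satellite poles truncate, all the sums in (3.3) and (2.13) are finite.

Otherwise the satellites can be summed in position space. Let $U_k(v)$ be the coefficient of $u^{\Delta_\phi+k}\log u$ in $\mathcal G$. By (2.2),

$$
\mathrm{dDisc}\,U_k=-\frac{2\pi^2}{k!^2}\sum_m\frac{R_m(\Delta_\phi+k)\,v^{q_m}}{N(\Delta_\phi+k,q_m)}.
$$

The operator $\partial_vv\partial_v$ maps $v^q/N(p,q)$ to $v^{q-1}/N(p+1,q-1)$. So (3.3) is a finite sum of ordinary collinear inversion integrals,

$$
\begin{aligned}
C^{(0)}_{n,J}\gamma_{n,J}={}&2\kappa\sum_{i+j+k=n}\frac{(\theta)_i\,(2-\Delta)_j\,(J+1)_j}{i!\,(\frac d2+1-\Delta)_{i+j}\,(J+\frac d2)_{i+j}}\\
&\times\int_0^1dz\,z^{\Delta_\phi+i+k-2}\,k_{\bar h}(z)\,\mathrm{dDisc}\Big[E_j(v\partial_v)(\partial_vv\partial_v)^iU_k(v)\Big]_{v=1-z}.
\end{aligned} \tag{3.4}
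$$

### 3.2 Scalar exchange

For $\ell=0$, set $A=q_0+1$ and $B=q_0+\sigma+1$. The residues have generating function $R_0\,{}_2F_1(A,B;\Delta'-\theta;x)$. The rule of section 2.3 calls for the identity

$$
(1-x)^{-\theta}\,{}_2F_1(A,B;\Delta'-\theta;x)=\sum_{r\ge0}e_r\,x^r\,{}_2F_1(A+\theta+r,B+\theta+r;\Delta'+2r;x), \tag{3.5}
$$

$$
e_r=\frac{(\theta)_r\,(\alpha_1)_r\,(\alpha_2)_r}{r!\,(\Delta'-\theta)_r\,(\Delta'+r-1)_r},\qquad \alpha_1=\Delta'-\theta-A,\quad \alpha_2=\Delta'-\theta-B.
$$

To prove it, apply Euler's transformation to every ${}_2F_1$. The powers of $1-x$ cancel. Comparing coefficients of $x^M$ then reduces (3.5) to

$$
\sum_{r=0}^M\frac{\Delta'+2r-1}{\Delta'-1}\,\frac{(-1)^r(\Delta'-1)_r(\theta)_r(-M)_r}{r!\,(\Delta'-\theta)_r(\Delta'+M)_r}=\frac{(\Delta')_M}{(\Delta'-\theta)_M},
$$

which is the very-well-poised ${}_4F_3(-1)$ summation [23].

The $r$-th term of (3.5) generates the residues of a two-dimensional scalar exchange of dimension $\Delta'+2r$, with external dimensions $\Delta_i-\theta$. Normalising every exchange to $R_0=1$, we get

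$$
c^t_{d}(\Delta,J\,|\,\Delta',\Delta_i)=\mathcal N\sum_{r\ge0}e_r\;c^t_{2}(\Delta-\theta,J+\theta\,|\,\Delta'+2r,\Delta_i-\theta). \tag{3.6}
$$

The rearrangement converges absolutely for $\operatorname{Re}J>\max(J_*,-1)$. Indeed, the total and each separate $r$ converge absolutely in this range, and outside finitely many $r$ all Taylor coefficients on the right of (3.5) have the same sign.

Two-dimensional scalar blocks factorise, so each term of (3.6) is a product of two one-dimensional crossing kernels [8]. We write this out for identical external scalars and unit OPE coefficient. The double series for the scalar block [15] gives $R_0=R(\Delta_\phi,\Delta'/2)$, where

$$
R(\Delta_\phi,x)=\frac{\Gamma(2x)}{\Gamma(x)^4\,\Gamma(\Delta_\phi-x)^2}.
$$

With $x_r=\Delta'/2+r$ and $y=z/(1-z)$, the crossing kernel in $d$ dimensions is

$$
c^t=\pi^2\kappa\,\mathcal N\,R(\Delta_\phi,x_0)\sum_{r\ge0}\frac{e_r\,\Gamma(x_r)^4}{\Gamma(2x_r)\,\Gamma(x_r-\delta+1)^2}\,W(\tilde h,x_r)\,W(\bar h,x_r), \tag{3.7}
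$$

$$
W(H,x)=\int_0^1\frac{dz}{z^2}\,k_H(z)\,y^\delta\,k_x(1-z).
$$

The integral $W$ is a Wilson function, that is, a sum of two ${}_4F_3(1)$ series [8–10].

#### 3.2.1 Anomalous dimensions $\gamma_{n,J}$

At leading twist, (3.4) gives the known Wilson function [9,10]

$$
\begin{aligned}
\gamma^{(d)}_{0,J}(\Delta_\phi)={}&-\frac{2\,\Gamma(\Delta')\Gamma(\Delta_\phi)^2}{\Gamma(x_0)^2}\,\frac{\Gamma(\bar h)^2\,\Gamma(J+1)}{\Gamma(2\bar h)\,\Gamma(2\Delta_\phi+J-1)}\,\frac{\sin^2\pi(x_0-\Delta_\phi)}{\pi^2}\\
&\times\int_0^1\frac{dz}{z^2}\,k_{\bar h}(z)\,y^{\Delta_\phi}(1-z)^{x_0}\,{}_2F_1(x_0,x_0;\Delta'-\theta;1-z).
\end{aligned} \tag{3.8}
$$

We now express all higher twists through this function.

In two dimensions the dependence on $n$ factorises at fixed $\bar h$. The coefficient of $\log z$ in $k_x(1-z)$ is proportional to ${}_2F_1(x,1-x;1;-y)$. By (A.4), the residue that $y^{\delta+j}$ produces at $\tilde h=1-\delta-n$ is $(-1)^j(-n)_j(2\delta+n-1)_j/(\delta)_j^2$ times that of the identity contribution $y^\delta$. The ratio $\gamma_n/\gamma_0$ in two dimensions is therefore

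$$
P_n(x)={}_4F_3\!\left(\begin{matrix}-n,\ 2\delta+n-1,\ x,\ 1-x\\ 1,\ \delta,\ \delta\end{matrix};1\right).
$$

By (2.12), the rearrangement (3.6) also holds for the coefficients of the double poles. Dividing by (3.2) cancels $\mathcal N$ and leaves

$$
\gamma^{(d)}_{n,J}(\Delta_\phi)=\Gamma(\Delta_\phi)^2\,R(\Delta_\phi,x_0)\sum_{r\ge0}e_r(\theta)\,P_n(x_r)\,Z(x_r). \tag{3.9}
$$

Here $Z(x)$ is the two-dimensional leading-twist anomalous dimension for an exchange of dimension $2x$, divided by $\Gamma(\delta)^2R(\delta,x)$. At fixed $\delta$ and $\bar h$, neither $Z$ nor $\alpha_1=\alpha_2=x_0+\delta-1$ depends on $\theta$ or $n$.

Put $\xi=x_0-\theta$ and $\pi_i(x)=(x-\xi)_i(1-x-\xi)_i$. Then

$$
\begin{aligned}
e_r(\theta)\,\pi_i(x_r)&=(\theta)_i\,(\tfrac d2-\Delta')_i\;e_r(\theta+i),\\
(x)_j(1-x)_j&=\sum_{i=0}^j\binom ji(\xi)_{j-i}\,(1-\xi+i)_{j-i}\,\pi_i(x).
\end{aligned} \tag{3.10}
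$$

The first line follows from the definition of $e_r$, and the second is Saalschütz's theorem. Use the second line to expand $P_n$ in the $\pi_i$. By the first line, each resulting sum over $r$ is the $n=0$ case of (3.9), with $\theta\to\theta+i$ at fixed $\delta$ and $\bar h$. We conclude that

$$
\boxed{\begin{aligned}
\gamma^{(d)}_{n,J}(\Delta_\phi)={}&\sum_{i=0}^n\frac{(-n)_i\,(2\delta+n-1)_i\,(\theta)_i\,(\frac d2-\Delta')_i\,(\Delta_\phi-\frac{\Delta'}2)_i^2}{i!^2\,(\delta)_i^2\,(\Delta_\phi)_i^2}\\
&\times{}_4F_3\!\left(\begin{matrix}i-n,\ 2\delta+n+i-1,\ \xi,\ 1-\xi+i\\ i+1,\ \delta+i,\ \delta+i\end{matrix};1\right)\gamma^{(d+2i)}_{0,\,J+n-i}(\Delta_\phi+i).
\end{aligned}} \tag{3.11}
$$

The ${}_4F_3$ terminates. For $\Delta'>\theta$, the factor $(\frac d2-\Delta')_i$ cancels the poles of $\gamma^{(d+2i)}_0$ at nonpositive integer $\Delta'-\theta-i$.

### 3.3 Results for $d=3$ and $d=4$

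Take $\Delta_\phi=\Delta'=2$. As $d\to4$ we have $\delta\to1$ and $\xi\to0$, so the ${}_4F_3$ in (3.11) tends to one. In the same limit,

$$
(\tfrac d2-\Delta')_i\;{}_2F_1(1,1;\Delta'-\theta-i;1-z)\to(-1)^i\,i!\,(1-z)^iz^{-i-1}.
$$

Each integral (3.8) then reduces to (A.4) with $p=1$, and Saalschütz's theorem gives

$$
\gamma^{(4)}_{n,J}=-\frac{2}{\bar h(\bar h-1)}\,{}_3F_2\!\left(\begin{matrix}-n,\ n+1,\ 1\\ 2-\bar h,\ \bar h+1\end{matrix};1\right)=-\frac{2}{(J+1)(J+2n+2)}.
$$

This reproduces the known dependence on $n$ and $J$ [20].

In $d=3$, the first subleading family is

$$
\gamma^{(3)}_{1,J}=\tfrac23\,\gamma^{(3)}_{0,J+1}(2)+\tfrac1{12}\,\gamma^{(5)}_{0,J}(3)=-\frac{2(J^2+5J+5)}{(J+1)(J+2)(J+3)(J+4)}.
$$

## 4 The flat space limit of the kernel and open problems

It was asked in [7] whether the Mellin inversion formula becomes the Froissart–Gribov formula in flat space. Position-space arguments for this correspondence appear in [21]. With (2.7) we can take the limit of the Mellin kernel directly.

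Let $a=b=0$, fix $J\ge0$, and put $\Delta=\frac d2+i\nu$. Send the real variables $p,q,\nu$ to $+\infty$ with $q/p$ fixed and $\nu^2/p$ bounded. In terms of the AdS radius $L$, this includes the flat space scaling $p,q\propto L^2$ and $\nu\propto L$. We claim that

$$
\frac{\Gamma(\Delta-\frac d2)}{2\,\Gamma(\Delta-1)}\,\frac{Q(p,q)}{\Gamma(p-h)\,\Gamma(p+\bar h-\frac d2)}\sim q^{-J-1}\,{}_2F_1\!\left(J+1,\,J+\tfrac{d-1}2;\,2J+d-1;\,-\frac pq\right). \tag{4.1}
$$

Up to a constant and a power of $p$, the right side is $(w^2-1)^{(d-3)/2}$ times the Gegenbauer function of the second kind, at $w=1+2q/p$. This is the Froissart–Gribov kernel in $d+1$ dimensions.

We begin with $Q^{2d}$. Since $\tilde h$ is the complex conjugate of $\bar h$,

$$
Q^{2d}=2\,\Gamma(p-1)^2\,\big|\langle k_{\bar h}\rangle\big|^2,
$$

where the average is over the beta distribution with density proportional to $z^{p-2}(1-z)^q$. In terms of $\rho=z/(1+\sqrt{1-z})^2$,

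$$
k_{\bar h}=(4\rho)^{\bar h}\,{}_2F_1(\tfrac12,\bar h;\bar h+\tfrac12;\rho^2).
$$

Term by term, this ${}_2F_1$ is bounded by $(1-\rho^2)^{-1/2}$ and tends to it as $\nu\to\infty$.

The beta distribution concentrates at $z=p/(p+q)$, and $\log\rho$ becomes Gaussian with variance $1/p$. The phase $\rho^{i\nu/2}$ therefore contributes $e^{-\nu^2/4p}$ to $|\langle k_{\bar h}\rangle|^2$. Stirling's formula gives the same factor in $|\Gamma(p+\bar h-1)|^2$, so

$$
\frac{Q^{2d}}{2\,|\Gamma(p+\bar h-1)|^2}\sim\frac{(4\rho/p)^{J+\theta+1}}{1-\rho^2}
=q^{-J-\theta-1}\,{}_2F_1\!\left(J+\theta+1,\,J+\theta+\tfrac12;\,2J+2\theta+1;\,-\frac pq\right).
$$

The inequality $|k_{\bar h}|\le(4z)^{\operatorname{Re}\bar h}(1-z)^{-1/2}$ bounds the left side by a constant times $q^{-J-\theta-1}$, uniformly when $q/p$ is bounded below. By dominated convergence, the sum in (2.7) becomes the integral $\Gamma(\theta)^{-1}\int_0^\infty dr\,r^{\theta-1}$ over $q\to q+r$. This integral sends $q^{-\lambda}$ to $q^{\theta-\lambda}\,\Gamma(\lambda-\theta)/\Gamma(\lambda)$. Termwise integration proves (4.1) for $p<q$, and analyticity of the limiting integral extends it to all positive $p/q$.

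Equation (4.1) is a statement about the kernel. We have not justified taking the limit inside the $p$ integral of (2.11), which a complete derivation of the flat space partial waves would require.

Two other extensions remain open. Box diagrams have residues with poles in $p$, so their OPE data also require derivatives of (2.7). We have not treated spinning external operators.

## A One-variable identities

Kummer's transformation [23] states that

$$
{}_3F_2\!\left(\begin{matrix}A,B,C\\E,F\end{matrix};1\right)=\frac{\Gamma(F)\,\Gamma(s)}{\Gamma(F-A)\,\Gamma(s+A)}\,{}_3F_2\!\left(\begin{matrix}A,\ E-B,\ E-C\\E,\ s+A\end{matrix};1\right),
$$

where $s=E+F-A-B-C$. Applied to (2.5), it gives

$$
\frac{I_H(p,q)}{N(p,q)}=\Gamma(p+H-1)\sum_{j\ge0}\frac{(H+a)_j(H-b)_j(H+1-p)_j}{j!\,(2H)_j}\,\frac{\Gamma(p+q+a)}{\Gamma(q+1+H+a+j)}. \tag{A.1}
$$

The same formula holds with $a\leftrightarrow b$.

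Gauss's theorem can be written as

$$
\sum_{r\ge0}\frac{(\lambda)_r}{r!}\frac{\Gamma(A+r)}{\Gamma(C+r)}=\frac{\Gamma(A)\,\Gamma(C-A-\lambda)}{\Gamma(C-\lambda)\,\Gamma(C-A)}.
$$

Apply it to each term of (A.1), with $C-A=H+1-p+j$. This replaces $(H+1-p)_j$ by $(H+1-p-\lambda)_j$. At $H=\bar h$ we obtain

$$
\sum_{r\ge0}\frac{(\lambda)_r}{r!}\,\hat I(p,q+r)=\frac{\Gamma(\bar h+p-1)\,\Gamma(\bar h+1-p-\lambda)}{\Gamma(\bar h+p+\lambda-1)\,\Gamma(\bar h+1-p)}\,\hat I(p+\lambda,\,q-\lambda). \tag{A.2}
$$

The double sum converges absolutely when $\operatorname{Re}(\bar h+1-p-\lambda)>0$ and $\operatorname{Re}q$ is large, and the result continues analytically in $q$. In section 2.4 this condition reads $\operatorname{Re}J+1+l-i>0$, which holds.

Using (A.1) for $I_{\bar h}$ and its $a\leftrightarrow b$ version for $I_{\tilde h}$, and writing the gamma ratios as beta integrals, we also find

$$
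Q^{2d}=2\,\Gamma(p+\tilde h-1)\,\Gamma(p+\bar h-1)\,f_1f_2, \tag{A.3}
$$

$$
\begin{aligned}
f_1&=\frac1{\Gamma(\tilde h-a)}\int_0^1dv\,v^{q+\sigma}(1-v)^{\tilde h-a-1}\,{}_2F_1(\tilde h+b,\tilde h+1-p;2\tilde h;1-v),\\
f_2&=\frac1{\Gamma(\bar h+a)}\int_0^1dv\,v^{q}(1-v)^{\bar h+a-1}\,{}_2F_1(\bar h-b,\bar h+1-p;2\bar h;1-v).
\end{aligned}
$$

Finally, for $a=b=0$ we use the standard integral [1]

$$
\int_0^1\frac{dz}{z^2}\,k_H(z)\,y^p=\frac{\Gamma(2H)}{\Gamma(H)^2}\,\frac{\Gamma(1-p)^2\,\Gamma(H+p-1)}{\Gamma(H-p+1)}. \tag{A.4}
$$

## B Uniqueness of the kernel

We complete the proof of (2.7). Throughout, $\theta>0$, $(\Delta,J)$ is generic, and $J$, $p$ and $q$ have large real parts.

**Properties of the block.** We use the following standard facts about blocks of complex spin [1,15,22].

1. The block $g$ is symmetric and real-analytic on $(0,1)^2$. It and its derivatives grow at most like powers at the boundary.
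2. With $x=z/\bar z$, the function $\bar z^{-(J+d-1)}g$ is analytic for $(x,\bar z)\in(0,1]\times[0,1)$. Near $x=0$ it is a sum of two terms, each a power of $x$ times an analytic function.
3. Each homogeneous term in the expansion of $g$ at $z,\bar z\to0$ is a finite combination of Gegenbauer functions $\mathcal P_{m_1,m_2}$, with $m_1-\bar h$ and $m_2-(d-1-h)$ nonnegative integers.

Here

$$
\mathcal P_{m_1,m_2}=(z\bar z)^{m_2}\Big(\frac{z+\bar z}2\Big)^{j}\,{}_2F_1\!\Big(-\frac j2,\frac{1-j}2;\theta+\frac12;\zeta\Big),\qquad j=m_1-m_2,\quad \zeta=\Big(\frac{z-\bar z}{z+\bar z}\Big)^2.
$$

In our normalisation, the leading term of $g$ is

$$
\frac{\Gamma(\theta)\,\Gamma(\Delta-1)}{\Gamma(2\theta)\,\Gamma(\Delta-\frac d2)}\;\mathcal P_{\bar h,\,d-1-h}.
$$

**Both sides are determined by their expansions.** For $\operatorname{Re}\lambda>0$, let $\mathcal L_\lambda$ be the class of functions

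$$
\int_0^\infty d\omega\,e^{-q\omega}\,\omega^{\lambda-1}\varphi(\omega),
$$

where $\varphi$ is real-analytic on $[0,\infty)$ and the integral converges absolutely for large $\operatorname{Re}q$. By Watson's lemma, the large $q$ expansion of such a function determines the Taylor series of $\varphi$, and hence the function itself. Rescaling the convolution integral to the unit interval shows that $\mathcal L_\lambda\,\mathcal L_{\lambda'}\subset\mathcal L_{\lambda+\lambda'}$.

In (2.4), substitute $1-z=e^{-t\omega}$ and $1-\bar z=e^{-(1-t)\omega}$, and restrict to $0<t<\frac12$ by symmetry. Then $v^q=e^{-q\omega}$. By property 2, the rest of the integrand is $\omega^{2p+J-2}$ times functions analytic in $(\omega,t)$, apart from integrable powers of $t$ and $1-2t$ at the endpoints. Property 1 gives convergence at large $\omega$. Thus $NQ\in\mathcal L_{2p+J-1}$.

On the other side, (A.3) gives $Q^{2d}\in\mathcal L_{J+\theta+1}$. The operator $S$ multiplies the density by $(e^\omega-1)^{-\theta}$, so $SQ^{2d}\in\mathcal L_{J+1}$. The beta integral gives $N\in\mathcal L_{2p-2}$. Hence $N\,SQ^{2d}$ also lies in $\mathcal L_{2p+J-1}$, and it suffices to compare the two large $q$ expansions.

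**Form of the expansions.** We claim that both $Q$ and $\mathcal NSQ^{2d}$ have expansions

$$
\frac{2\,\Gamma(\Delta-1)}{\Gamma(\Delta-\frac d2)}\,\Gamma(p-h)\,\Gamma(p+\bar h-\tfrac d2)\,q^{-J-1}\Big(1+\sum_{n\ge1}\frac{F_n(p)}{q^n}\Big), \tag{B.1}
$$

with polynomial coefficients $F_n$.

For $\mathcal NSQ^{2d}$ this follows from (A.3). The Taylor coefficients of the integrands at $v=1$ are polynomials in $p$, and $f_1f_2\sim q^{-J-\theta-1}$. The operator $S$ turns this leading power into $q^{-J-1}\,\Gamma(J+1)/\Gamma(J+\frac d2)$.

For $Q$, rescale $z$ and $\bar z$ by $1/q$ in (2.4) and expand in $1/q$. Property 2 bounds the remainders. At each order, $v^{q+\sigma}$ gives $e^{-z-\bar z}$ times a polynomial in $z+\bar z$ and $z\bar z$. By property 3, we then need only

$$
\int_0^\infty\!\!\int_0^\infty dz\,d\bar z\,|z-\bar z|^{2\theta}(z\bar z)^{\tau-1}e^{-z-\bar z}\,\mathcal P_{m_1,m_2}=\frac{2\,\Gamma(2\theta)}{\Gamma(\theta)}\,\Gamma(\tau+\theta+m_1)\,\Gamma(\tau+m_2).
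$$

To derive this, change variables to $z+\bar z$ and $\zeta$. The first integral is a gamma function, the second is a Gauss sum, and the duplication formula combines them.

The leading term has $\tau=p-1-2\theta$ and reproduces the prefactor of (B.1). Higher terms shift $\tau$, $m_1$ and $m_2$ by nonnegative integers, or insert powers of $z+\bar z$. Each of these operations multiplies the result by a polynomial in $p$. The expansion of $q^{2-2p}/N$ also has polynomial coefficients, which proves the claim.

**The expansions agree.** Suppose they first differ at relative order $q^{-n}$, with $n\ge1$, by a nonzero polynomial $F(p)$. By section 2.2, the difference is annihilated by $L_\theta-\Lambda$.

At leading order, the terms of (2.8) containing $T-1$ and $T^{-1}-1$ together multiply $q^{-\lambda}$ by $\lambda(\lambda+2p-3)$. Setting $\lambda=J+1+n$, we obtain

$$
\frac{F(p+1)}{F(p)}=\frac{2(p-h)(p+\bar h-\frac d2)+n(2p+2J+n-1)}{2(p-h)(p+\bar h-\frac d2)}.
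$$

The left side has equally many zeros and poles in each class modulo $\mathbb Z$. The numerator on the right must therefore vanish at $p=h+k$ for some integer $k$, that is,

$$
2k\left(k+\Delta-\tfrac d2\right)+n\,(\Delta+J+2k+n-1)=0.
$$

Since $n\ne0$, these conditions define countably many lines in the $(\Delta,J)$ plane, and a generic point lies on none of them. So the expansions agree, and (2.7) holds for generic parameters. Both sides are meromorphic, which gives the result in general.
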